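\documentclass{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rk}{\operatorname{rk}}

\title{Vanishing Euler characteristics of $p$-subgroup posets}
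\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euler characteristic form of Quillen's conjecture is false at every prime, even for solvable groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $p$ be a prime, $G$ a finite group, and $\cS_G$ the poset of nontrivial $p$-subgroups of $G$. Its reduced Euler characteristic is given by
\begin{equation}\label{eq:euler}
  -\rchi(\cS_G) = \sum_{n \geq 0} (-1)^n p^{\binom n2} a_n(G),
\end{equation}
where $a_n(G)$ counts the elementary abelian subgroups of order $p^n$ in $G$. Brown \cite{brown75} showed that this integer is divisible by the order of a Sylow $p$-subgroup. Quillen \cite{quillen78} showed that $\cS_G$ is contractible when the largest normal $p$-subgroup $O_p(G)$ is nontrivial, and he conjectured the converse. The Euler characteristic form of his conjecture, sometimes called the strong Quillen conjecture, says that the integer \eqref{eq:euler} alone detects $O_p(G)$; see \cite{hawkes-isaacs,jacobsen-moller,gelvin-moller}.

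\begin{conj}\label{conj}
  If $O_p(G)=1$ then $\rchi(\cS_G) \neq 0$.
\end{conj}

We disprove it.

\begin{thm}\label{thm:main}
  For every prime $p$ there is a finite solvable group $G$ with $O_p(G)=1$ and $\rchi(\cS_G)=0$. In fact, there are infinitely many such groups with trivial centre of the form $K \rtimes P$, where $K$ is an abelian $p'$-group and $P = (\Z/p)^{2(p-1)} \wr \Z/p$.
\end{thm}

For $p=2$, one example is the group of order $2^5 \cdot 3^3 \cdot 7^2 = 42336$ generated by the permutations
\begin{equation}\label{eq:perm}
\begin{gathered}
  (1,2,3), \quad (4,5,6), \quad (10,11,12,13,14,15,16), \quad (2,3)(5,6), \quad (11,16)(12,15)(13,14), \\
  (4,7)(5,8)(6,9)(10,17)(11,18)(12,19)(13,20)(14,21)(15,22)(16,23).
\end{gathered}
\end{equation}
It has no nontrivial normal $2$-subgroup, and the sum \eqref{eq:euler} is
\begin{equation*}
  1 - 1875 + 2 \cdot 20089 - 8 \cdot 15372 + 64 \cdot 1323 = 0 .
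\end{equation*}

The conjecture remains false under strong restrictions on the Sylow subgroup, on the primes involved, or on the normal subgroups.

\begin{thm}\label{thm:classes}
  Let $p$ be any prime. Each of the following classes contains a finite group $G$ with $O_p(G)=1$ and $\rchi(\cS_G)=0$.
  \begin{enumerate}
  \item \label{thm:classes1} The groups $K \rtimes P$ where $K$ is an abelian $\{\ell_1,\ell_2\}$-group and $P$ is a $p$-group of nilpotency class at most $2$, of exponent $p$ if $p$ is odd. Here $\ell_1 \neq \ell_2$ are any two prescribed primes different from $p$.
  \item \label{thm:classes2} The groups having a normal subgroup of $p$-power index which is a direct product of simple groups $\PSL_2(p^a)$. In this case $O_{p'}(G)=1$ and $G$ has no nontrivial solvable normal subgroup.
  \end{enumerate}
\end{thm}

In the other direction, there are limits to how small a counterexample can be.

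\begin{thm}\label{thm:positive}
  Let $G$ be a $p$-solvable group with $O_p(G)=1$ and Sylow $p$-subgroup $P$. Then $\rchi(\cS_G) \neq 0$ if $O_{p'}(G)$ has prime power order, or if $Z(P)$ is cyclic, or if $G$ has $p$-rank at most $3$.
\end{thm}

\begin{cor}\label{cor:pi}
  Let $\pi$ be a set of primes containing $p$. Conjecture~\ref{conj} holds for all finite $\pi$-groups if and only if $|\pi| \leq 2$.
\end{cor}

The group \eqref{eq:perm} has $2$-rank $4$, which by Theorem~\ref{thm:positive} is the least possible for a solvable counterexample.

The closest earlier result is due to Hawkes and Isaacs \cite{hawkes-isaacs}, who proved Conjecture~\ref{conj} for $p$-solvable groups with abelian Sylow $p$-subgroups. Theorem~\ref{thm:classes}.\eqref{thm:classes1} shows that their theorem does not extend to nilpotency class $2$ at any prime. The conjecture also holds for the simple groups of Lie type in characteristic $p$, where $\cS_G$ is homotopy equivalent to the building \cite[Theorem~3.1]{quillen78}. Jacobsen and M{\o}ller \cite{jacobsen-moller} computed $\rchi(\cS_G)$ for many further groups. We know of no earlier counterexample at any prime. Quillen's conjecture on contractibility was proved for solvable groups in \cite[\S12]{quillen78}, for almost simple groups by Aschbacher and Kleidman \cite{aschbacher-kleidman}, and in much greater generality by Aschbacher and Smith \cite{aschbacher-smith} and Piterman and Smith \cite{piterman-smith}. Our results are consistent with it. In our solvable examples $\cS_G$ has nonzero reduced rational homology, and the even and odd Betti numbers cancel.

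The method resembles M{\o}ller's computation of the equivariant Euler characteristics of subspace posets \cite{moller}. These are normalized sums, over all homomorphisms from $\Z^r$ to a group, of reduced Euler characteristics of fixed subposets. M{\o}ller passes to centralizers, discards the terms whose fixed subposet is contractible because of an element of order $p$, and factors the remaining terms by multiplicativity \cite[\S2]{moller}. We carry out the same three steps for the sum over all sections of an epimorphism $G \to \Z/p$. The outcome is a rational number $\rho(G)$ which is multiplicative under fibre products and equals $1$ exactly when $\rchi(\cS_G)=0$. The group \eqref{eq:perm} is the fibre product of two groups with $\rho=-3/7$ and $\rho=-7/3$.

All groups other than $\Z^r$ and the additive subgroups of $\Q$ are finite. The table collects the recurring notation.

\medskip
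\begin{tabular}{c|l}
  $\cS_G$, $\cA_G$ & posets of nontrivial $p$-subgroups and nontrivial elementary abelian $p$-subgroups \\
  $C_\Pi(A)$ & subposet of $\Pi$ fixed by $A$ \\
  $e(G)$ & $-\rchi(\cS_G)$, equal to $1$ for a $p'$-group \\
  $\mu(E)$ & $(-1)^np^{\binom n2}$, for $E$ elementary abelian of order $p^n$ \\
  $G^0$, $t(G)$ & kernel and twisted Euler characteristic of a graded group (Definition~\ref{defn:graded}) \\
  $G_1 \boxtimes G_2$ & fibre product over $\Z/p$ \\
  $\rho(G)$, $\kappa(G)$ & $t(G)/e(G^0)$ and $t(G)/e(G)$
\end{tabular}

\section{Twisted Euler characteristics of $p$-subgroup posets}
\label{sec:twisted}

We start from three standard facts.

\begin{prop}\label{prop:basic}
  Let $G$ and $H$ be groups.
  \begin{enumerate}
  \item \label{basic:sum} $e(G) = \sum_E \mu(E)$, summed over all elementary abelian $p$-subgroups $E$ of $G$, including $E=1$.
  \item \label{basic:Op} If $O_p(G) \neq 1$ then $e(G)=0$.
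  \item \label{basic:prod} $e(G \times H) = e(G)e(H)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  By \cite[Propositions 2.1, 2.4, 2.6]{quillen78}, $\cS_G$ is homotopy equivalent to $\cA_G$, it is contractible if $O_p(G) \neq 1$, and $\cA_{G \times H}$ is homotopy equivalent to the join of $\cA_G$ and $\cA_H$. This gives \eqref{basic:Op} and \eqref{basic:prod}. For \eqref{basic:sum}, write $e(G) = \sum_c (-1)^{|c|}$, where $c$ runs over the chains of $\cA_G$. The empty chain contributes $1$. The chains with largest element $E$ contribute the reduced Euler characteristic of the poset of nontrivial proper subspaces of $E$, which is $\mu(E)$ \cite[Example~3.10.2]{stanley}.
\end{proof}

\begin{lemma}\label{lemma:coprime}
  Let $K$ be a normal $p'$-subgroup of $G$. Then
  \begin{equation*}
    e(G) = \sum_{E} \mu(E)\, |K:C_K(\widetilde E)| ,
  \end{equation*}
  where $E$ runs over the elementary abelian $p$-subgroups of $G/K$ and $\widetilde E$ is a Sylow $p$-subgroup of the preimage of $E$. In particular, $e(G)=e(G/K)$ if $K$ is central.
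\end{lemma}
\begin{proof}
  The $p$-subgroups of $G$ with image $E$ are the Sylow $p$-subgroups of $K \widetilde E$. They are isomorphic to $E$, and their number is $|K:N_K(\widetilde E)| = |K:C_K(\widetilde E)|$.
\end{proof}

\begin{defn}\label{defn:graded}
  A \emph{graded group} is a group $G$ with an epimorphism $\deg \colon G \to \Z/p$. Write $G^0$ for the kernel and $T(G) = \{x \in G \mid \deg x = 1,\ x^p=1\}$ for the set of sections. The \emph{twisted Euler characteristic} of $G$ is
  \begin{equation*}
    t(G) = -\sum_{x \in T(G)} \rchi\big(C_{\cS_{G^0}}(x)\big) .
  \end{equation*}
\end{defn}

The next lemma passes to centralizers. Its second formula is the numerical form of the exact sequence of Segev and Webb \cite{segev-webb}.

\begin{lemma}\label{lemma:recur}
  For every graded group $G$,
  \begin{equation*}
    t(G) = \sum_{x \in T(G)} e(C_{G^0}(x)), \qquad e(G) = e(G^0) - t(G) .
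  \end{equation*}
\end{lemma}
\begin{proof}
  Let $x \in T(G)$. If $x$ normalizes a nontrivial $p$-subgroup $Q$ of $G^0$, then $C_Q(x) \neq 1$. So $Q \mapsto C_Q(x) \leq Q$ is a deformation retraction of $C_{\cS_{G^0}}(x)$ onto $\cS_{C_{G^0}(x)}$. This proves the first formula.

  Hence $t(G) = \sum \mu(D)$, summed over the pairs $(x,D)$ with $x \in T(G)$ and $D$ an elementary abelian $p$-subgroup of $C_{G^0}(x)$. Such a pair generates an elementary abelian subgroup $E = \gen x \times D$ not contained in $G^0$. Conversely, an elementary abelian subgroup $E \not\leq G^0$ of order $p^{n+1}$ comes from exactly $p^n$ pairs, all with $D = E \cap G^0$, and $p^n\mu(D) = -\mu(E)$. Thus $t(G) = -\sum_{E \not\leq G^0} \mu(E) = e(G^0)-e(G)$.
\end{proof}

Two graded groups can be combined in two ways. Their \emph{fibre product}
\begin{equation*}
  G_1 \boxtimes G_2 = \{(g_1,g_2) \in G_1 \times G_2 \mid \deg g_1 = \deg g_2\}
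\end{equation*}
is graded by the common degree. Their direct product $G_1 \times G_2$ is graded by the sum of the degrees. Both groups project onto $G_1$ and onto $G_2$, so both have trivial $O_p$ when $G_1$ and $G_2$ do.

\begin{lemma}\label{lemma:mult}
  For graded groups $G_1$ and $G_2$,
  \begin{gather*}
    e\big((G_1 \boxtimes G_2)^0\big) = e(G_1^0)e(G_2^0), \qquad t(G_1 \boxtimes G_2) = t(G_1)t(G_2), \\
    t(G_1 \times G_2) = t(G_1)e(G_2) + e(G_1)t(G_2) .
  \end{gather*}
\end{lemma}
\begin{proof}
  We have $(G_1 \boxtimes G_2)^0 = G_1^0 \times G_2^0$ and $T(G_1 \boxtimes G_2) = T(G_1) \times T(G_2)$. The centralizer of $(x_1,x_2)$ in $G_1^0 \times G_2^0$ is $C_{G_1^0}(x_1) \times C_{G_2^0}(x_2)$. The first line now follows from Proposition~\ref{prop:basic}.\eqref{basic:prod} and Lemma~\ref{lemma:recur}.

  Put $e_i=e(G_i)$ and $t_i=t(G_i)$. The group $(G_1 \times G_2)^0$ is the fibre product of $G_1$ and $G_2$ after the grading of $G_2$ has been multiplied by $-1$. That change does not affect $t_2 = e(G_2^0)-e(G_2)$. So the first line and Lemma~\ref{lemma:recur} give $e((G_1 \times G_2)^0) = (e_1+t_1)(e_2+t_2) - t_1t_2$. Subtract $e(G_1 \times G_2) = e_1e_2$ to get the second line.
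\end{proof}

Define the \emph{ratio} $\rho(G) = t(G)/e(G^0)$ when $e(G^0) \neq 0$, and put $\kappa(G) = t(G)/e(G)$ when $e(G) \neq 0$. The last two lemmas then read as follows.

\begin{cor}\label{cor:ratio}
  Whenever the right sides are defined, so are the left sides, and
  \begin{gather*}
    \rho(G_1 \boxtimes G_2) = \rho(G_1)\rho(G_2), \qquad \kappa(G_1 \times G_2) = \kappa(G_1)+\kappa(G_2), \\
    \kappa(G) = \frac{\rho(G)}{1-\rho(G)}, \qquad \rho(G) = \frac{\kappa(G)}{1+\kappa(G)} .
  \end{gather*}
  If $\rho(G)=1$ then $\rchi(\cS_G)=0$.
\end{cor}

These rules are analogous to the parallel and series laws for the multivariate Tutte polynomial \cite{sokal}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Call a positive integer $m$ \emph{admissible} if every prime power $\ell^a$ in its prime factorization is congruent to $1$ modulo $p$. By Fermat's theorem, $M^{p-1}$ is admissible for every positive integer $M$ prime to $p$. For admissible $m$, let $K(m)$ be the additive group of the product of the corresponding fields $\F_{\ell^a}$. Let a generator of $\Z/p$ act on each field as multiplication by a primitive $p$th root of unity, and form the graded group
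\begin{equation*}
  F(m) = K(m) \rtimes \Z/p .
\end{equation*}
It has order $pm$, and all its $m$ elements of degree $1$ have order $p$. Thus
\begin{equation}\label{eq:frobenius}
  e(F(m)^0)=1, \qquad t(F(m)) = \rho(F(m)) = m, \qquad e(F(m)) = 1-m .
\end{equation}
We have $F(1)=\Z/p$, and $O_p(F(m))=1$ for $m>1$.

To cancel these integer ratios we need ratios with prescribed factors in the denominator. Let $H$ and $Y$ be graded groups. Write $H \wr \Z/p = H^p \rtimes \gen\sigma$, where $\sigma$ permutes the coordinates cyclically. The formula $\psi((h_1,\ldots,h_p)\sigma^j) = \sum_i \deg h_i$ defines a homomorphism $\psi \colon H \wr \Z/p \to \Z/p$. Put
\begin{equation*}
  W(H,Y) = \{(w,y) \in (H \wr \Z/p) \times Y \mid \psi(w) = \deg y\} .
\end{equation*}
We grade this group by the exponent of $\sigma$, so that $\deg(h\sigma^j,y) = j$ for $h \in H^p$.

\begin{lemma}\label{lemma:wreath}
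  The graded group $W=W(H,Y)$ satisfies
  \begin{equation*}
    e(W^0) = e(H)^pe(Y^0) + p\,t(H)e(H)^{p-1}e(Y), \qquad t(W) = |H|^{p-1}e(H)e(Y^0) .
  \end{equation*}
  If $O_p(H)=O_p(Y^0)=1$ then $O_p(W)=1$.
\end{lemma}
\begin{proof}
  The group $W^0$ is $H^p \boxtimes Y$, where $H^p$ is graded as a direct product. Lemma~\ref{lemma:mult} gives $t(H^p) = p\,t(H)e(H)^{p-1}$. By Lemmas~\ref{lemma:recur} and~\ref{lemma:mult},
  \begin{equation*}
    e(W^0) = \big(e(H)^p + t(H^p)\big)e(Y^0) - t(H^p)t(Y) = e(H)^pe(Y^0) + t(H^p)e(Y) .
  \end{equation*}

  An element $h\sigma$ has order $p$ exactly when the product of the coordinates of $h$, in the cyclic order determined by $\sigma$, is trivial. There are $|H|^{p-1}$ such elements. The centralizer of $\sigma$ in $H^p$ is the diagonal copy of $H$, which has index $|H|^{p-1}$. So all these elements are $H^p$-conjugate to $\sigma$, and $\psi$ vanishes on them. Therefore $T(W)$ consists of the pairs $(w,y)$ where $w$ is an $H^p$-conjugate of $\sigma$, $y \in Y^0$, and $y^p=1$.

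  Since $W^0$ projects onto $H^p$, each such pair is $W^0$-conjugate to one with $w=\sigma$. The homomorphism $\psi$ vanishes on the diagonal, so
  \begin{equation*}
    C_{W^0}(\sigma,y) \cong H \times C_{Y^0}(y) .
  \end{equation*}
  If $y \neq 1$, this group has a central element of order $p$, and it contributes nothing by Proposition~\ref{prop:basic}.\eqref{basic:Op}. Each of the $|H|^{p-1}$ pairs with $y=1$ contributes $e(H)e(Y^0)$. This proves the formula for $t(W)$.

  Suppose $O_p(H)=1$. A normal $p$-subgroup of $H \wr \Z/p$ meets $H^p$ trivially, so it centralizes $H^p$. As $H \neq 1$, it lies in $H^p$ and is trivial. Hence $O_p(W)$ lies in the kernel $Y^0$ of the projection of $W$ onto $H \wr \Z/p$, and the last statement follows.
\end{proof}

Let $n = 1+pk > 1$ and $m \geq 1$ be admissible, and write $W(n,m) = W(F(n),F(m))$. This is the group $(K(m) \times K(n)^p) \rtimes (\Z/p \wr \Z/p)$, and $O_p(W(n,m))=1$. By \eqref{eq:frobenius} and Lemma~\ref{lemma:wreath},
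\begin{equation}\label{eq:rhoW}
  \rho(W(n,m)) = \frac{(pn)^{p-1}(1-n)}{(1-n)^p + pn(1-n)^{p-1}(1-m)}
  = \frac{(-1)^{p-1}\,n^{p-1}}{k^{p-2}\big(k+n(m-1)\big)} .
\end{equation}
The parameter $m$ appears only in the denominator, so we can choose it to cancel the numerator of another ratio.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We choose three primes $a$, $b$, $c$ by Dirichlet's theorem. First take $a \equiv 1+p \pmod{p^2}$ and write $a=1+pk$, so that $p \nmid k$. Next take $b \equiv 1+p \pmod{p^2}$ with $b \equiv 1 \pmod a$, and write $b = 1+pk'$. Then $p \nmid k'$ and $a \mid k'$. Finally take $c$ with
  \begin{equation*}
    c \equiv 1 \pmod p, \qquad ac \equiv a-k \pmod{b^{p-1}} .
  \end{equation*}
  There are infinitely many such primes $c$, because $0<a-k<a<b$ shows that $a$ and $a-k$ are units modulo $b$.

  The positive integer $d = k+a(c-1)$ is divisible by $b^{p-1}$ and prime to $p$. By \eqref{eq:rhoW},
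  \begin{equation*}
    \rho(W(a,c))\,\rho(W(b,1)) = \frac{a^{p-1}}{k^{p-2}d} \cdot \frac{b^{p-1}}{(k')^{p-1}} = \frac 1M, \qquad
    M = k^{p-2} \cdot \frac{d}{b^{p-1}} \cdot \Big(\frac{k'}{a}\Big)^{p-1},
  \end{equation*}
  and $M$ is a positive integer prime to $p$. Let $G$ be the fibre product of $p-1$ copies of $W(a,c)$, $p-1$ copies of $W(b,1)$ and, if $M>1$, one copy of $F(M^{p-1})$. Every factor has trivial $O_p$, so $O_p(G)=1$. By Corollary~\ref{cor:ratio}, $\rho(G) = M^{-(p-1)}M^{p-1} = 1$ and $\rchi(\cS_G)=0$.

  The product $K$ of the normal $p$-complements of the factors is an abelian normal $p'$-subgroup of $G$. The quotient $G/K$ is the fibre product of $2(p-1)$ copies of $\Z/p \wr \Z/p$, which is the group $P$ of the theorem. Since $C_K(P)=1$ and $O_p(G)=1$, the centre of $G$ is trivial. Since $c$ divides $|G|$, we obtain infinitely many groups.
\end{proof}

At the primes $2$ and $3$, two factors are enough. Figure~\ref{fig:ratios} shows that $W(3,3) \boxtimes W(7,1)$ is a counterexample for $p=2$ and that $W(4,43) \boxtimes W(13,1)$ is one for $p=3$.

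\begin{figure}[ht]
  \centering
  \begin{tabular}{>{$}c<{$}>{$}c<{$}|*{3}{>{$}r<{$}}}
    p & W & e(W^0) & t(W) & \rho(W) \\ \hline
    2 & W(3,3) & 28 & -12 & -3/7 \\
    2 & W(7,1) & 36 & -84 & -7/3 \\ \hline
    3 & W(4,43) & -4563 & -432 & 16/169 \\
    3 & W(13,1) & -1728 & -18252 & 169/16
  \end{tabular}
  \caption{Two pairs of graded groups with reciprocal ratios}
  \label{fig:ratios}
\end{figure}

\subsection{Alternative computations for the group of order $42336$}
\label{sec:small}

Let $p=2$ and $G = W(3,3) \boxtimes W(7,1)$. This is the permutation group \eqref{eq:perm}. It has the form $K \rtimes P$ with $K = (\Z/3)^3 \times (\Z/7)^2$ and $P = (\Z/2)^2 \wr \Z/2$. The maximal elementary abelian subgroups of $P$ are the base group, of rank $4$, and $Z(P) \times \gen\sigma$, of rank $3$. Adding up the indices $|K:C_K(E)|$ over their subgroups, as in Lemma~\ref{lemma:coprime}, gives Figure~\ref{fig:count}. This confirms $e(G)=0$ without using Lemmas~\ref{lemma:recur}, \ref{lemma:mult} or~\ref{lemma:wreath}.

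\begin{figure}[ht]
  \centering
  \begin{tabular}{>{$}c<{$}|*{5}{>{$}r<{$}}|>{$}r<{$}}
    \rk E & 0 & 1 & 2 & 3 & 4 & \sum \mu(E) \\
    \mu(E) & 1 & -1 & 2 & -8 & 64 & {} \\ \hline
    E \leq G^0 & 1 & 1791 & 18787 & 14931 & 1323 & 1008 \\
    E \not\leq G^0 & 0 & 84 & 1302 & 441 & 0 & -1008
  \end{tabular}
  \caption{Numbers of elementary abelian $2$-subgroups $E$ of the group \eqref{eq:perm}}
  \label{fig:count}
\end{figure}

\begin{prop}
  For this group, $\cS_G$ is homotopy equivalent to a wedge of $1008$ spheres of dimension $2$ and $1008$ spheres of dimension $3$.
\end{prop}
\begin{proof}
  The members of $\cA_G$ that meet $G^0$ nontrivially form a subposet, and $E \mapsto E \cap G^0$ is a deformation retraction of this subposet onto $\cA_{G^0}$. The group $G^0$ is an extension of a solvable group of odd order by $(\Z/2)^4$, so $\cA_{G^0}$ is a wedge of $3$-spheres up to homotopy \cite[Theorem~11.2]{quillen78}. Their number is $e(G^0)=1008$.

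  The other members of $\cA_G$ are the $84$ minimal elements $\gen x$, $x \in T(G)$. The link of $\gen x$ is homotopy equivalent to $\cA_{C_{G^0}(x)}$, where $C_{G^0}(x) \cong \Z/3 \times F(3) \times F(7)$. Up to homotopy this is the join of $3$ points with $7$ points, a wedge of $12$ circles. Any map from a graph to a wedge of $3$-spheres is null-homotopic. So attaching the $84$ cones adds $84 \cdot 12 = 1008$ spheres of dimension $2$.
\end{proof}

\subsection{Equivariant Euler characteristics of the examples}
\label{sec:equivariant}

The $r$th equivariant reduced Euler characteristic $\rchi_r(\cS_G,G)$ is $|G|^{-1}\sum_X \rchi(C_{\cS_G}(X(\Z^r)))$, summed over all homomorphisms $X \colon \Z^r \to G$ \cite[\S1]{moller}. At $r=0$ it equals $\rchi(\cS_G)/|G|$, which vanishes for the groups of Theorem~\ref{thm:main}. For large $r$ it still detects $O_p(G)$ in these groups.

\begin{prop}
  Let $G = K \rtimes P$, where $K$ is an abelian $p'$-group and $P$ is a $p$-group. For $r \geq 1$, $-\rchi_r(\cS_G,G)$ is the number of regular orbits of $P$ on $K^{r-1}$. If $O_p(G)=1$, this number is positive for all large $r$.
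\end{prop}
\begin{proof}
  Let $A = X(\Z^r)$. If $O_p(A) \neq 1$, then $Q \leq QO_p(A) \geq O_p(A)$ contracts $C_{\cS_G}(A)$. Otherwise $A \leq K$, and every $p$-subgroup $Q$ normalized by $A$ satisfies $[Q,A] \leq Q \cap K = 1$. Then $C_{\cS_G}(A)$ is the poset of nontrivial $p$-subgroups of $C_G(A) = K \rtimes C_P(A)$. By Lemma~\ref{lemma:coprime},
  \begin{equation*}
    -\rchi_r(\cS_G,G) = \frac{1}{|G|} \sum_{E} \mu(E)\,|K:C_K(E)|\,|C_K(E)|^r = \frac{1}{|P|} \sum_{y \in K^{r-1}} e(C_P(y)),
  \end{equation*}
  where $E$ runs over the elementary abelian subgroups of $P$. Here $e(C_P(y))$ is $1$ if $C_P(y)=1$ and $0$ otherwise. If $O_p(G)=1$ then $P$ acts faithfully on $K$, so every tuple that generates $K$ lies in a regular orbit.
\end{proof}

\section{Proof of Theorem~\ref{thm:classes}}
\label{sec:classes}

When direct products and fibre products are used together, three suitable groups produce every ratio.

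\begin{prop}\label{prop:all}
  Let $\cC$ be a class of graded groups closed under $\times$ and $\boxtimes$. Suppose that the ratios of members of $\cC$ include two coprime integers $m_1,m_2>1$ and a number $\rho_0$ with $0<|\rho_0|<1$. Then every rational number is the ratio of a member of $\cC$. In particular, $\rchi(\cS_G)=0$ for some $G \in \cC$.
\end{prop}
\begin{proof}
  We use Corollary~\ref{cor:ratio} throughout. Let $A = \{\kappa(G) \mid G \in \cC,\ e(G) \neq 0\} \subseteq \Q$. This set is closed under addition. It contains the negative numbers $m_i/(1-m_i)$ and the positive number $\rho_0^2/(1-\rho_0^2)$.

  Given a nonzero $x \in A$, choose $y \in A$ of the opposite sign and integers $i,j \geq 1$ with $ix+jy=0$. Then $-x = (i-1)x+jy \in A$. So $A$ is a subgroup of $\Q$. It contains $m_1$ and $m_2$, and hence all of $\Z$.

  For $j \geq 1$, the values $\kappa=j$ and $\kappa=-j-1$ give the ratios $j/(j+1)$ and $(j+1)/j$. Every positive rational number, including $1 = \frac12 \cdot 2$, is a nonempty product of these, so it is a ratio. The ratios between $0$ and $1$ show that $A$ contains all positive rationals. Thus $A=\Q$, and every rational number different from $1$ is a ratio as well.
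\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}.\eqref{thm:classes1}]
  Let $\cC$ consist of the graded groups of the stated form with trivial $O_p$. It is closed under $\times$ and $\boxtimes$. It contains $F(\ell_1^{p-1})$ and $F(\ell_2^{p-1})$, whose ratios are coprime integers. By Proposition~\ref{prop:all} we only need a small nonzero ratio. Put $n = \ell_1^{p-1}$ and let $m$ be a large power of $\ell_2^{p-1}$.

  If $p=2$, then $W(n,m)$ has a dihedral Sylow $2$-subgroup of order $8$ and belongs to $\cC$. Its ratio \eqref{eq:rhoW} is nonzero and tends to $0$ as $m$ grows.

  Let $p$ be odd. Let $P$ be the nonabelian group of order $p^3$ and exponent $p$, with centre $Z$ and maximal subgroups $P_0,\ldots,P_p$. Let $V$ be a faithful irreducible $P$-module of dimension $p$ over $\F_n$. Then $C_V(Z)=0$, and every noncentral element of $P$ fixes exactly a line in $V$. For $1 \leq i \leq p$, let $K_i$ be a copy of $K(m)$ on which $P$ acts through $P/P_i \cong \Z/p$. Grade
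  \begin{equation*}
    G = (V \times K_1 \times \cdots \times K_p) \rtimes P
  \end{equation*}
  by $P/P_0$. Then $G \in \cC$.

  In Lemma~\ref{lemma:coprime}, the subgroups $1$ and $Z$ contribute $1-n^p$. Every other elementary abelian subgroup of $P$ lies in exactly one $P_i$. It is either $P_i$ itself or one of the $p$ noncentral subgroups of order $p$ in $P_i$. These contribute $(pn^p - pn^{p-1})m^p$ for $i=0$, and $(pn^p - pn^{p-1})m^{p-1}$ for each $i \geq 1$. Hence
  \begin{equation*}
    e(G^0) = 1-n^p + pn^{p-1}(n-1)m^p, \qquad t(G) = -p^2n^{p-1}(n-1)m^{p-1} .
  \end{equation*}
  Again the ratio is nonzero and tends to $0$ as $m$ grows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}.\eqref{thm:classes2}]
  Let $\cC$ consist of the graded groups $G$ with $O_p(G)=1$ that have a normal subgroup $L$ of $p$-power index which is a direct product of simple groups $\PSL_2(p^a)$. For such a group, $O_{p'}(G) \leq O_{p'}(L)=1$. A solvable normal subgroup of $G$ meets $L$ trivially, so it is a $p$-group and is trivial. The class $\cC$ is closed under $\times$ and $\boxtimes$. By Lemma~\ref{lemma:wreath}, it contains $W(H,Y)$ whenever it contains $H$ and $Y$.

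  Let $q \geq 4$ be a power of $p$, and let $\phi$ be the automorphism $x \mapsto x^q$ of $\F_{q^p}$. Consider $\SL_2(q^p) \rtimes \gen\phi$, graded by $\deg \phi = 1$. Its sections are all conjugate to $\phi$ under $\SL_2(q^p)$, because $H^1(\gen\phi,\SL_2(q^p))$ is trivial \cite[Chapter~X, \S1]{serre}. The centralizer of $\phi$ in $\SL_2(q^p)$ is $\SL_2(q)$. The $q+1$ Sylow $p$-subgroups of $\SL_2(q)$ intersect pairwise trivially, so $e(\SL_2(q)) = -q$. Likewise $e(\SL_2(q^p)) = -q^p$.

  Factoring out the central $p'$-subgroup $\{\pm 1\}$ changes none of the Euler characteristics, by Lemma~\ref{lemma:coprime}. So $\Gamma(q) = \PSL_2(q^p) \rtimes \gen\phi$ is a member of $\cC$ with
  \begin{equation*}
    \rho(\Gamma(q)) = |\SL_2(q^p):\SL_2(q)| \cdot \frac{q}{q^p} = \frac{q^{2p}-1}{q^2-1} = 1+q^2+\cdots+q^{2(p-1)} .
  \end{equation*}
  This integer is prime to $p$, and $\rho(\Gamma(q^p))$ is congruent to $p$ modulo it. Thus $\rho(\Gamma(q))$ and $\rho(\Gamma(q^p))$ are coprime.

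  Finally, fix $H = \Gamma(p^2)$ and let $Y=\Gamma(q)$. The numbers $e(H)$, $t(H)$ and $e(Y^0)$ are nonzero, and for large $q$ Lemma~\ref{lemma:wreath} gives
  \begin{equation*}
    \rho(W(H,Y)) = \frac{(|H|/e(H))^{p-1}}{1+p\,\kappa(H)(1-\rho(Y))} .
  \end{equation*}
  This is nonzero and tends to $0$ as $q$ grows, so Proposition~\ref{prop:all} applies.
\end{proof}

\section{Proofs of Theorem~\ref{thm:positive} and Corollary~\ref{cor:pi}}
\label{sec:positive}

We need the following facts about a $p$-group $P$ acting on a $p'$-group $K$ \cite[\S3E]{isaacs}. For each prime $\ell$ there is a $P$-invariant Sylow $\ell$-subgroup $S_\ell$ of $K$. For every $B \leq P$, the group $C_{S_\ell}(B)$ is a Sylow subgroup of $C_K(B)$, so that
\begin{equation}\label{eq:sylow}
  |K:C_K(B)| = \prod_\ell |S_\ell : C_{S_\ell}(B)| .
\end{equation}
Moreover, the number of fixed points of $B$ is multiplicative along invariant subnormal series.

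The next lemma is a form of results of Quillen \cite[Theorem~11.2]{quillen78} and Hawkes and Isaacs \cite{hawkes-isaacs}. We include a short proof.

\begin{lemma}\label{lemma:sign}
  If an elementary abelian $p$-group $E$ acts faithfully on a $p'$-group $K$, then $(-1)^{\rk E}e(K \rtimes E)>0$.
\end{lemma}
\begin{proof}
  Choose in each $S_\ell$ an invariant subnormal series whose factors are simple $\F_\ell E$-modules. Let $V_1,\ldots,V_s$ be the factors, for all $\ell$, on which $E$ acts nontrivially. Put $m_i=|V_i|$ and $E_i = C_E(V_i)$. Then $E_i$ has index $p$, and $C_{V_i}(B)=0$ for $B \not\leq E_i$. By Lemma~\ref{lemma:coprime} and \eqref{eq:sylow}, $e(K \rtimes E)$ equals
  \begin{equation*}
    f(E;E_1,\ldots,E_s) = \sum_{B \leq E} \mu(B) \prod_{i \colon B \not\leq E_i} m_i .
  \end{equation*}
  Faithfulness implies $\bigcap_i E_i=1$.

  We show by induction on $s$, for any subgroups $E_i$ of index $p$ and any weights $m_i>1$, that $(-1)^{\rk E}f \geq 0$, with strict inequality if $\bigcap_i E_i=1$. For $s=0$ the intersection is $E$, and $f=e(E)$ is $1$ if $E=1$ and $0$ otherwise. For $s>0$,
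  \begin{equation*}
    f(E;E_1,\ldots,E_s) = m_s f(E;E_1,\ldots,E_{s-1}) + (1-m_s) f(E_s; E_1 \cap E_s,\ldots,E_{s-1} \cap E_s),
  \end{equation*}
  where the indices $i$ with $E_i=E_s$ are left out of the last list. By induction, both summands are nonnegative after multiplication by $(-1)^{\rk E}$, and the second is positive if $\bigcap_i E_i=1$.
\end{proof}

The first two cases of Theorem~\ref{thm:positive} follow from a congruence of the kind used in \cite{aschbacher-kleidman}. The third uses a numerical version of the wedge decomposition of Pulkus and Welker \cite{pulkus-welker}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
  We may assume $P \neq 1$. Put $K=O_{p'}(G)$, $\overline G = G/K$ and $Q = O_p(\overline G) \neq 1$. The Hall--Higman lemma \cite[Theorem~3.21]{isaacs} gives $C_G(K) \leq K$ and $C_{\overline G}(Q) \leq Q$. In particular, every $p$-subgroup of $G$ acts faithfully on $K$.

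  Suppose that $P$ acts faithfully on a single $S_\ell$. By \eqref{eq:sylow}, $\ell$ divides every term with $E \neq 1$ in Lemma~\ref{lemma:coprime}, so $e(G) \equiv 1 \pmod \ell$. This covers the case where $K$ has prime power order. It also covers the case where $Z(P)$ is cyclic: the central subgroup of order $p$ acts nontrivially on some $S_\ell$, and it lies in every nontrivial normal subgroup of $P$.

  Suppose now that $Z(P)$ is not cyclic and that the $p$-rank $n$ of $G$ is $2$ or $3$. Let $\cE = \cA_{\overline G} \cup \{1\}$. For $E \in \cE$ put
  \begin{equation*}
    u(E) = e(K\widetilde E) = \sum_{B \leq E} \mu(B)\,|K:C_K(\widetilde B)|, \qquad v(E) = -\rchi(\cE_{>E}) .
  \end{equation*}
  Sorting the nonempty chains of the contractible poset $\cE_{\geq B}$ by their least element shows that $\sum_{E \geq B} v(E)=1$ for every $B \in \cE$. So Lemma~\ref{lemma:coprime} becomes
  \begin{equation}\label{eq:uv}
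    e(G) = \sum_{E \in \cE} u(E)v(E) .
  \end{equation}

  We claim that $(-1)^{n-\rk E}v(E) \geq 0$ for all $E$. A maximal member of $\cE$ contains $\Omega_1(Z(R))$ for any Sylow $p$-subgroup $R$ of $\overline G$ that contains it, and $\Omega_1(Z(R))$ has rank at least $2$. So a maximal member either has rank $3$ or is the only maximal elementary abelian subgroup of $R$. In both cases its rank is $n$. Now consider the possible ranks of $E$.
  \begin{itemize}
  \item If $\rk E = n$, then $\cE_{>E}$ is empty and $v(E)=1$.
  \item If $\rk E = n-1$, then $\cE_{>E}$ is a nonempty antichain and $v(E) \leq 0$.
  \item If $E=1$, then $v(E)=e(\overline G)=0$ because $Q \neq 1$.
  \item If $n=3$ and $\rk E=1$, then the order complex of $\cE_{>E}$ is a nonempty graph, and it suffices to show that it is connected. Put $U = C_{\Omega_1(Z(Q))}(E)$. Given $A \in \cE_{>E}$, choose a Sylow $p$-subgroup $R \geq A$ and put $Z = \Omega_1(Z(R))$. Then $Z \leq U$, since $C_{\overline G}(Q) \leq Q$. As $Z$ has rank at least $2$, the zigzag $A \leq AZ \geq EZ \leq EU$ stays in $\cE_{>E}$. It joins $A$ to the fixed element $EU$.
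  \end{itemize}
  This proves the claim. By Lemma~\ref{lemma:sign}, every term of \eqref{eq:uv} is nonnegative after multiplication by $(-1)^n$, and the terms with $\rk E=n$ are positive. Hence $(-1)^ne(G)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
  If $|\pi| \leq 2$, every $\pi$-group $G$ is solvable by Burnside's theorem, and $O_{p'}(G)$ has prime power order. So Theorem~\ref{thm:positive} applies. If $|\pi| \geq 3$, Theorem~\ref{thm:classes}.\eqref{thm:classes1} supplies a counterexample.
\end{proof}

\begin{rmk}
  By Theorem~\ref{thm:positive} and the theorem of Hawkes and Isaacs, the Sylow $p$-subgroup of a $p$-solvable counterexample is nonabelian of rank at least $4$, and so has order at least $p^5$. The group \eqref{eq:perm} attains both bounds. We do not know whether they are attained for odd $p$, nor whether $42336$ is the least order of a counterexample.
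\end{rmk}

\end{document}
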